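\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}

\title{Strictly-Convex Drawings: Quadratic Area for Bounded Face Size and Angles Bounded Away from $\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The best published area bound for strictly-convex grid drawings of $3$-connected planar graphs with $n$ vertices and faces of size at most $k$ is $O(n^3k)$, due to B\'ar\'any and Rote. It is cubic already for pentagonal faces, and the angles of the drawings may tend to $\pi$ as $n$ grows.

We prove that the worst-case area is $\Theta(n^2k)$ for every $k$. In particular, if the faces have bounded size, an $O(n)\times O(n)$ grid suffices. The bound is attained for every feasible aspect ratio and with asymptotically optimal edge-vertex resolution. We also prove that, at the price of a factor $n^{\varepsilon}$ in the area, all angles of every face $f$ can be made at most $\pi-\Omega(1/|f|)$, which is best possible even for a single polygon.
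\end{abstract}

\section{Introduction}

Every planar graph with $n$ vertices has a straight-line drawing on an $O(n)\times O(n)$ grid~\cite{FPP,Schnyder}. If the graph is $3$-connected, a grid of this size also supports a \emph{convex} drawing, in which all faces are convex polygons~\cite{CK,DTV,Felsner01}. One can even keep all vertices at constant distance from their non-incident edges~\cite{BGMSres}.

Convex drawings may have angles equal to $\pi$, and excluding these has turned out to be expensive. For such \emph{strictly-convex} drawings, Chrobak, Goodrich and Tamassia~\cite{CGT} announced area $O(n^6)$, and Rote~\cite{Rote} obtained $O(n^{14/3})$. B\'ar\'any and Rote~\cite{BR} proved the bound $O(n^3k)$ for faces of size at most $k$, which is $O(n^4)$ in general. They obtained quadratic area only for $k\le4$. Bekos, Gronemann, Montecchiani and Symvonis~\cite{BGMS} reached area $O(n^4)$ with much smaller constants. They asked whether a similar bound is possible with constant aspect ratio, whether $\Omega(n^4)$ is a lower bound, and whether small area is compatible with good edge-vertex resolution. The known lower bound is the area $\Omega(n^3)$ of a single $n$-gon~\cite{Andrews}; see~\cite[Open Problem~23]{DF}.

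All these constructions start from a convex drawing and bend its flat angles slightly. B\'ar\'any and Rote observe that local perturbations cannot beat their bounds. Moreover, an angle that has been bent slightly still looks flat. This leaves two basic questions. Does strict convexity cost anything when the faces are small? And can the angles be kept away from $\pi$ in polynomial area?

\myparagraph{Our contribution.} We answer both questions. Throughout, $G$ is a $3$-connected plane graph with $n$ vertices in which every face, including the outer one, has at most $k$ edges. Our drawings respect the embedding of $G$.

\begin{theorem}\label{thm:area}
There is an absolute constant $C$ such that, whenever $\min(W,H)\ge Cn$ and $WH\ge Cn^2k$, graph $G$ has a strictly-convex drawing on the $W\times H$ grid with edge-vertex resolution at least $\min(W,H)/(Cn)$.
\end{theorem}

\begin{theorem}\label{thm:angles}
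For every $\varepsilon>0$ there are $c_\varepsilon,C_\varepsilon>0$ such that $G$ has a strictly-convex drawing on a square grid of side $C_\varepsilon\, n^{1+\varepsilon}\sqrt k$, with edge-vertex resolution at least $1$, in which every angle of every face $f$ is at most $\pi-c_\varepsilon/|f|$.
\end{theorem}

\noindent Every polygon with $m$ sides has an angle of at least $\pi-2\pi/m$, so the angles in Theorem~\ref{thm:angles} are optimal up to the constant. All three bounds of Theorem~\ref{thm:area} are optimal as well, even if the outer face may be chosen.

\begin{theorem}\label{thm:lower}
Let $n\ge30$ and $3\le k\le n$. Among the $3$-connected planar graphs with at most $n$ vertices and faces of size at most $k$, there is
\begin{itemize}
\item[(i)] one whose drawings on a $W\times H$ grid with edge-vertex resolution $\rho$ all satisfy $\min(W,H)=\Omega(n\max(1,\rho))$, and
\item[(ii)] one whose strictly-convex drawings on a $W\times H$ grid all satisfy $WH=\Omega(n^2k)$.
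\end{itemize}
\end{theorem}

\noindent Thus the bound $O(n^3k)$ of~\cite{BR} can be lowered by a factor $n$, and no further. The case $k=n$ gives a square grid of side $O(n^{3/2})$ with resolution $\Omega(\sqrt n)$. Up to constant factors, this settles the three questions of~\cite{BGMS}.

Our starting point is the face-counting method of Schnyder~\cite{Schnyder} and Felsner~\cite{Felsner01}, viewed from the dual. Every face sends its weight along three dual trees, and an edge is drawn as the sum of the flows that cross it, each tree having its own direction. Flat angles arise where flows of the same tree merge. We let every arc of the trees carry its flow in a \emph{tilted} direction of its own, and we pay for the tilts with additional weight. This weight flows through the trees as well and must be paid for in turn. To control the feedback we never tilt heavy arcs, in the sense of Sleator and Tarjan~\cite{ST}; heavy paths serve a similar purpose in the realization of stacked polytopes by Demaine and Schulz~\cite{DS}. The result is a real drawing that can be rounded vertex by vertex. As in~\cite{BR}, it matters here that every vertex has at most one delicate angle.

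\myparagraph{Paper structure.} Section~\ref{sec:prelim} fixes the notation and recalls Schnyder labelings. Section~\ref{sec:trees} derives the properties of the dual trees that we need. Section~\ref{sec:main} presents the construction and proves Theorems~\ref{thm:area} and~\ref{thm:angles}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\textbf{Basic definitions.} All drawings are planar and straight-line. A drawing is \emph{on the $W\times H$ grid} if its vertices are integer points of $[0,W]\times[0,H]$. Its \emph{edge-vertex resolution}, or \emph{resolution} for short, is the least distance between a vertex and a non-incident edge. The size $|f|$ of a face $f$ is its number of edges. The \emph{angles} of $f$ are the interior angles of its boundary polygon, also when $f$ is the outer face. A drawing is \emph{strictly-convex} if all angles of all faces are smaller than $\pi$. Boundary cycles are always traversed counterclockwise. Graph $G$ has fewer than $2n$ faces, whose sizes sum to less than $6n$.

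\myparagraph{Drawings and embeddings.} The following standard facts allow us to argue face by face.

\begin{lemma}\label{lem:local}
Suppose that the vertices of $G$ are placed so that the boundary cycle of every face becomes a strictly-convex counterclockwise polygon. Then the placement is a strictly-convex drawing of $G$. Its resolution is attained by a vertex and an edge of a common inner face.
\end{lemma}
\begin{proof}
Extend the placement to a map $\Phi$ of the closed disk that sends every inner face homeomorphically onto its polygon. The winding numbers of the inner polygons sum to that of the outer polygon $P$. Hence a point that lies on no edge is covered once if it is inside $P$, and not at all otherwise. The two faces at an inner edge lie on opposite sides of it, and the angles at an inner vertex sum to a positive multiple of $2\pi$. So $\Phi$ is an open map on the interior of the disk. It follows that $\Phi$ is injective on the interior and maps it into the interior of $P$. It is injective on the boundary by assumption.

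A segment from a vertex $v$ to a point of a non-incident edge stays in $P$, so it starts within a closed inner face $f$ at $v$. It meets no edge non-incident to $v$ before it reaches such an edge of $f$.\qed
\end{proof}

\myparagraph{Schnyder labelings.} Labels and colors are taken from $\{1,2,3\}$, modulo $3$. Choose outer vertices $r_1,r_2,r_3$ in counterclockwise order and attach a ray to each. The rays split the outer face into three \emph{outer regions} $o_1,o_2,o_3$, where $o_i$ is the one not incident to $r_i$. A \emph{corner} is a sector between two consecutive edges or rays at a vertex. Felsner~\cite{Felsner01,Felsner03} proved that the corners can be labeled as follows (we use the mirror image of his convention).
\begin{itemize}
\item[(S1)] Around every vertex and along every inner face, the labels form three nonempty intervals of $1$'s, $2$'s and $3$'s, in counterclockwise order. All corners of $o_i$ have label $i$.
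\item[(S2)] All three labels occur among the four corners at every edge.
\end{itemize}
An inner face $g$ has exactly one edge whose two corners in $g$ are labeled $i+1$ and $i+2$. Draw an \emph{arc of color $i$} from $g$ across this edge, to the inner face or outer region on the other side. These arcs are those of the dual Schnyder wood~\cite{DTV,Felsner04}, and they have the following property.
\begin{itemize}
\item[(S3)] The arcs of color $i$ form a tree that spans the inner faces and $o_i$, and is directed towards $o_i$.
\end{itemize}
For an arc $a$, let $T_a$ be the set of faces in the subtree rooted at the tail of $a$, in the tree that contains $a$.

\section{Properties of the Dual Trees}\label{sec:trees}

Let $f$ be an inner face or an outer region. An edge of $f$ is \emph{straight in $f$} if its two corners in $f$ have the same label, and \emph{turning in $f$} otherwise. A corner of $f$ is \emph{flat} if it lies between two edges that are straight in $f$.

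\begin{property}\label{prp:edges}
An edge that is straight in $f$, with label $i$, is crossed by exactly one arc. This arc has color $i$ and enters $f$. The turning edge of $f$ from label $i$ to label $i+1$ is crossed by the arc of color $i+2$ that leaves $f$, and by at most one further arc. The latter enters $f$ and has color $i$ or $i+1$.
\end{property}
\begin{proof}
Apply (S2). In the first case, the other side of the edge has labels $i+1$ and $i+2$. In the second case, the other side has a label $i+2$, so an arc that starts there does not have color $i+2$.\qed
\end{proof}

\begin{property}\label{prp:flat}
Every vertex has at most one flat corner.
\end{property}
\begin{proof}
Consider a flat corner at $v$ with label $i$. Its two edges are turning on their other sides, with labels $i+1$ and $i+2$. So the two neighboring corners at $v$ are not flat and do not have label $i$. By (S1), the flat corner is the only one with its label at $v$, and its neighbors have labels $i-1$ and $i+1$. A second flat corner at $v$ would also be the only one with its label. It would thus be one of these neighbors, a contradiction.\qed
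\end{proof}

The arcs of color $i$ that enter $f$, if there are any, form a \emph{family}. If $f$ is an inner face, they cross all straight edges with label $i$, and possibly the turning edges just before and just after the corners labeled $i$. If $f=o_i$, they cross the edges of the outer path from $r_{i+1}$ to $r_{i+2}$. In both cases we number them $a_1,\dots,a_m$ in this counterclockwise order. Note that $m$ is at most the size of the face concerned, so $m\le k$. Arc $a_j$ is \emph{central} if $3\le j\le m-2$. Since only $a_1$ and $a_m$ can cross edges that are turning in $f$, we have the following.

\begin{property}\label{prp:central}
If a central arc enters $f$ across an edge $e$, then both corners of $f$ at $e$ are flat.
\end{property}

\section{Description of the Construction}\label{sec:main}

The construction is driven by the following data. A \emph{plan} assigns to every family a \emph{range} $\theta\in(0,\frac1{10}]$ and declares one of its arcs \emph{heavy}; the other arcs are \emph{light}. It also assigns a positive weight $w(f)$ to every inner face $f$. We write $\theta_a$ for the range of the family of $a$, and $w(T_a)$ for the total weight of $T_a$.

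Fix the constants $D=1100$ and $K=144D$. For an arc $a$ in a family of $m$ arcs, define its \emph{gap} $\gamma_a$ and its \emph{demand} $d_a$ by
\[
\gamma_a=\frac{\theta_a}{32m},\quad d_a=K\Big(1+\frac1{k\gamma_a}\Big)\quad\text{if $a$ is central},
\]
and by $\gamma_a=\theta_a/32$ and $d_a=K/\gamma_a$ otherwise. In both cases $d_a\ge K$.

\begin{definition}
A plan is \emph{feasible} if every inner face $f$ satisfies the following conditions.
\begin{itemize}
\item[(W1)] $w(f)\ge d_a$ for each of the three arcs $a$ that leave $f$.
\item[(W2)] $w(f)\ge 4\sum_a\theta_a\,w(T_a)$, where the sum is over the light arcs that enter or leave $f$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:plan}
Consider a feasible plan with total weight $N$ and least range $\theta_{\min}$. Let $\alpha,\beta$ be positive integers such that $\alpha$ divides $\beta$ and $\alpha\beta\ge k$. Then $G$ has a strictly-convex drawing on the $7\alpha N\times14\beta N$ grid with resolution at least $\alpha$. If $\alpha=\beta$, then every angle of every face $f$ is at most $\pi-c\,\theta_{\min}/|f|$, for an absolute constant $c>0$.
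\end{theorem}

\noindent Sections~\ref{ssec:grid}--\ref{ssec:round} prove Theorem~\ref{thm:plan}. Sections~\ref{ssec:linear} and~\ref{ssec:constant} then provide two feasible plans, one for each of Theorems~\ref{thm:area} and~\ref{thm:angles}.

\subsection{Good directions}\label{ssec:grid}

Let $s_1=(2,0)$, $s_2=(-1,1)$ and $s_3=(-1,-1)$, so that $s_1+s_2+s_3=0$. Let $\kappa_i$ be the first coordinate of $s_i$. For a \emph{tilt} $\sigma\in[-\frac1{10},\frac1{10}]$, put
\[
s_i(\sigma)=s_i+\sigma\kappa_i\,(0,1).
\]
This adds $\sigma$ to the slope of $s_i$. The vector $s_i(\sigma)$ has length between $1$ and $3$, and it deviates from $s_i$ by less than $6^\circ$. For $\tau\le\sigma$ we have
\begin{equation}\label{eq:same}
\det\big(s_i(\tau),s_i(\sigma)\big)=\kappa_i^2(\sigma-\tau)\ge\sigma-\tau .
\end{equation}
The vectors $-s_1,s_3,-s_2,s_1,-s_3,s_2$ appear in this counterclockwise order, and consecutive ones are $45^\circ$ or $90^\circ$ apart. This gives the next property.

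\begin{property}\label{prp:far}
For arbitrary tilts, any two of the vectors $-s_i(\cdot)$, $s_{i+2}(\cdot)$, $-s_{i+1}(\cdot)$, taken in this order, span a counterclockwise angle between $33^\circ$ and $147^\circ$. In particular, their determinant is at least $\frac12$.
\end{property}

We will draw $G$ on the lattice $\Lambda=A^{-1}\mathbb Z^2$, where
\[
A(x,y)=\big(\alpha x,\ \sqrt2\,\alpha x+\beta y\big),
\]
and apply $A$ at the end. The irrational shear ensures that many directions close to the $s_i$ are suitable for rounding. Call a tilt $\tau$ \emph{bad} if there is a reduced fraction $p/q$ with
\[
1\le q<\frac{\alpha}{1024}\qquad\text{and}\qquad\Big|\sqrt2+\frac{\beta}{\alpha}\tau-\frac pq\Big|<\frac1{\alpha q},
\]
and \emph{good} otherwise. The good tilts form a closed set.

\begin{lemma}\label{lem:round}
Let $\tau$ be good and $t=\pm s_i(\tau)$. For every point $P$ there is a vector $\delta$ with $P+\delta\in\Lambda$, $|\delta|\le D$ and $|\det(t,\delta)|\le D/k$.
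\end{lemma}
\begin{proof}
Let $\mu$ be the slope of $t$ and put $\xi=\sqrt2+\mu\beta/\alpha$. By Dirichlet's theorem there are coprime $p,q$ with $1\le q\le\alpha$ and $|q\xi-p|<1/\alpha$. Since $(\mu-\tau)\beta/\alpha$ is an integer and $\tau$ is good, $q\ge\alpha/1024$.

Move $A(P)$ vertically by at most $1/(2q)$ to a line on which $qy-px$ is a constant integer. Then move it along this line, by at most half of the vector $(q,p)$, to an integer point. The total displacement $(X,Y)$ satisfies $|X|\le\alpha/2$ and
\[
|Y-\xi X|\le\frac1{2q}+\frac1{2\alpha}\le\frac{513}{\alpha}.
\]
For $\delta=A^{-1}(X,Y)$ we get $|\delta_x|\le\frac12$ and $|\delta_y-\mu\delta_x|=|Y-\xi X|/\beta\le513/k$. Both claims follow, because $|\mu|\le1.1$ and $|\det(t,\delta)|=|\kappa_i|\,|\delta_y-\mu\delta_x|$.\qed
\end{proof}

\begin{lemma}\label{lem:measure}
For every range $\theta$, the bad tilts in $[-\theta,\theta]$ have measure at most $\theta/4$.
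\end{lemma}
\begin{proof}
Put $\Theta=\theta\beta/\alpha$. Call a reduced fraction $p/q$ with $q<\alpha/1024$ \emph{relevant} if the interval of radius $1/(\alpha q)$ around it meets $[\sqrt2-\Theta,\sqrt2+\Theta]$. We show that these intervals have total length at most $\Theta/4$.

From $|p^2-2q^2|\ge1$ we get $|p/q-\sqrt2|\ge1/(4q^2)$, which is more than twice the radius. So a relevant fraction is within $2\Theta$ of $\sqrt2$. The fractions with $R\le q<2R$ are at least $1/(16R^2)$ away from $\sqrt2$ and from each other. Hence at most $64\Theta R^2$ of them are relevant, and their intervals have total length at most $128\Theta R/\alpha$. The sum over the powers of two $R<\alpha/1024$ is at most $\Theta/4$.\qed
\end{proof}

\subsection{Tilted drawings}\label{ssec:tilted}

\textbf{Tilts.} Consider a family $a_1,\dots,a_m$ with range $\theta$ and heavy arc $a_h$. We choose good tilts
\[
-\theta\le\tau_0<\dots<\tau_{h-1}\le-\frac\theta2,\qquad\frac\theta2\le\tau_h<\dots<\tau_m\le\theta
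\]
such that $\Delta_{a_j}:=\tau_j-\tau_{j-1}\ge\gamma_{a_j}$ for all $j$. To do so, scan each of the two intervals from left to right and always take the first admissible good tilt. If this failed, the good tilts of that interval would be covered by intervals of total length at most $\sum_j\gamma_{a_j}\le5\theta/32$. But they have measure at least $\theta/4$ by Lemma~\ref{lem:measure}.

The heavy arc gets the tilt $\sigma_{a_h}=0$, and a light arc gets the tilt $\sigma_{a_j}=(\tau_{j-1}+\tau_j)/2$. In both cases, $|\sigma_{a_j}|\le\theta$ and
\begin{equation}\label{eq:between}
\sigma_{a_j}-\tau_{j-1}\ge\Delta_{a_j}/4,\qquad\tau_j-\sigma_{a_j}\ge\Delta_{a_j}/4 .
\end{equation}

\myparagraph{Flows.} An arc $a$ of color $i$ will carry a vector $u_a=\ell_a\,s_i(\sigma_a)$.

\begin{lemma}\label{lem:flow}
There are numbers $\ell_a$ with $\frac23w(T_a)\le\ell_a\le\frac43w(T_a)$ such that, at every inner face, the vectors $u_a$ of the leaving arcs and those of the entering arcs have the same sum.
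\end{lemma}
\begin{proof}
Let $(\eta_1,\eta_2,\eta_3)=(0,1,-1)$. For a real function $z$ on the inner faces and an arc $a$ of color $i(a)$, put
\[
\ell_a=\sum_{g\in T_a}\big(w(g)+\eta_{i(a)}z(g)\big).
\]
At an inner face $f$, the leaving sum minus the entering sum equals
\[
\sum_{i}\big(w(f)+\eta_iz(f)\big)s_i+\Big(\sum_a\pm\kappa_{i(a)}\sigma_a\ell_a\Big)(0,1).
\]
Here $a$ runs over the arcs at $f$, with sign $+$ if $a$ leaves $f$ and $-$ otherwise. The first sum is $z(f)(s_2-s_3)=(0,2z(f))$. So we need a fixed point of the affine map $\Psi$ given by
\[
\Psi(z)(f)=-\frac12\sum_a\pm\kappa_{i(a)}\sigma_a\ell_a .
\]
Use the norm $\|z\|=\max_f|z(f)|/w(f)$. Heavy arcs have tilt $0$, and $|\kappa_i|\le2$. Hence (W2) implies $\|\Psi(0)\|\le\frac14$ and $\|\Psi(z)-\Psi(z')\|\le\frac14\|z-z'\|$. Therefore $\Psi$ has a fixed point, and its norm is at most $\frac13$.\qed
\end{proof}

\noindent By (W1), every arc satisfies
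\begin{equation}\label{eq:long}
\ell_a\ge\tfrac23d_a\ge\tfrac23K .
\end{equation}

Assign to every directed edge the sum of the vectors $u_a$ of the arcs that cross it from left to right, minus the sum for those that cross it from right to left. Reversing an edge negates its vector. By Lemma~\ref{lem:flow}, the vectors sum to zero around every inner face, and hence around every cycle. So there is a placement $\Gamma$ of the vertices that has these edge vectors. We identify a directed edge with its vector in $\Gamma$. (If all tilts were zero, $\Gamma$ would be the drawing of~\cite{Felsner01} with weighted faces.)

\myparagraph{Tangents.} To certify convexity, we give every vertex of every face a \emph{tangent} vector.
\begin{itemize}
\item In an inner face $f$, a corner with label $i$ gets the tangent $-s_i(\tau_j)$. Here the tilts are those of the family of color $i$ that enters $f$, and $j$ is the number of its arcs that come before the corner. If there is no such family, the tangent is $-s_i$.
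\item On the outer face, $r_i$ gets the tangent $-s_i$. The vertex between the arcs $a_j$ and $a_{j+1}$ of the family that enters $o_i$ gets the tangent $s_i(\tau_j)$.
\end{itemize}
Along every face, the tangents make one full counterclockwise turn, in positive steps of at most $147^\circ$.

\begin{lemma}\label{lem:margin}
Let $e$ be an edge of a face $f$, directed counterclockwise, and let $t$ and $t'$ be the tangents of $f$ at its tail and head. Every arc $a$ that crosses $e$ contributes at least $\ell_a\Delta_a/4$ to each of $\det(t,e)$ and $\det(e,t')$. If $a$ leaves $f$, it contributes at least $\ell_a/2$.
\end{lemma}
\begin{proof}
Note that $\Delta_a/4<\frac12$. We go through the cases of Property~\ref{prp:edges}.

Let $f$ be inner and let $e$ be straight with label $i$. Then $e=-\ell_as_i(\sigma_a)$ for an arc $a=a_j$, while $t=-s_i(\tau_{j-1})$ and $t'=-s_i(\tau_j)$. The claim follows from (\ref{eq:same}) and~(\ref{eq:between}).

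If $f$ is the outer face, the same argument applies with all three signs reversed, except at the ends of the path along $o_i$. There we have $t=-s_{i+1}$ or $t'=-s_{i+2}$, and Property~\ref{prp:far} applies.

Finally, let $e$ be the turning edge from label $i$ to label $i+1$, so that $t=-s_i(\cdot)$ and $t'=-s_{i+1}(\cdot)$. The leaving arc $a$ adds $\ell_as_{i+2}(\sigma_a)$ to $e$, and Property~\ref{prp:far} applies to both determinants. An entering arc $a$ of color $i$ adds $-\ell_as_i(\sigma_a)$. It is the last arc $a_m$ of its family, and $t=-s_i(\tau_{m-1})$. So (\ref{eq:same}) and (\ref{eq:between}) apply to $\det(t,e)$, and Property~\ref{prp:far} applies to $\det(e,t')$. An entering arc of color $i+1$ is the first of its family, $t'=-s_{i+1}(\tau_1)$, and the two roles are exchanged.\qed
\end{proof}

By Lemma~\ref{lem:margin}, the direction of every edge lies strictly between those of its two tangents. Hence the edge directions of every face rotate strictly counterclockwise and make one full turn. A closed polygon with this property is strictly-convex. By Lemma~\ref{lem:local}, $\Gamma$ is a strictly-convex drawing of $G$.

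\begin{lemma}\label{lem:res}
The edges of $\Gamma$ have length at least $K/9$, and the resolution of $\Gamma$ is at least $K/36$.
\end{lemma}
\begin{proof}
Every edge $e$ is crossed by an arc, which leaves some inner face. In that face, $\det(t,e)\ge K/3$ by Lemma~\ref{lem:margin} and (\ref{eq:long}). Since $|t|\le3$, the first claim follows.

For the second claim, it suffices by Lemma~\ref{lem:local} to consider a vertex $v$ and a non-incident edge $e$ of an inner face $f$. Let $v$ have label $i$ and tangent $t$ in $f$. Let $v^+$ be the first vertex after $v$, and $v^-$ the last vertex before $v$, whose label in $f$ is not $i$.

Suppose that $e$ lies on the path from $v$ to $v^+$. The directions of all edges of this path lie between $t$ and the tangent at $v^+$, that is, in a cone of opening less than $150^\circ$. The projection onto the bisector of this cone increases along the path. It increases by at least $(K/9)\cos75^\circ>K/36$ along the first edge, which is not $e$. So $e$ has distance at least $K/36$ from $v$. The path from $v^-$ to $v$ is treated symmetrically.

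Otherwise, $e$ lies on the path from $v^+$ to $v^-$. Consider the height function $x\mapsto\det(t,x-v)$. Along the boundary of $f$, starting and ending at $v$, it first increases and then decreases. On the turning edge that ends at $v^+$, it increases by at least $K/3$. Indeed, the leaving arc contributes that much by Property~\ref{prp:far} and (\ref{eq:long}). The contribution of an entering arc is nonnegative, by (\ref{eq:same}) for color $i$ and by Property~\ref{prp:far} for color $i+1$. Thus $v^+$ has height at least $K/3$, and symmetrically so has $v^-$. Hence all points of $e$ have height at least $K/3$, and distance at least $K/9$ from $v$.\qed
\end{proof}

\subsection{Rounding}\label{ssec:round}

We move every vertex $v$ of $\Gamma$ by a vector $\delta_v$ to a point of $\Lambda$, using Lemma~\ref{lem:round}. If $v$ has a flat corner, which is unique by Property~\ref{prp:flat}, we apply the lemma to the tangent of this corner. Otherwise we use any good tilt. Let $\widehat\Gamma$ be the resulting placement. An edge $e$ from $u$ to $v$ becomes $\hat e=e+\delta_v-\delta_u$.

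\begin{lemma}\label{lem:survive}
In the notation of Lemma~\ref{lem:margin}, we have $\det(t,\hat e)\ge\frac12\det(t,e)$ and $\det(\hat e,t')\ge\frac12\det(e,t')$.
\end{lemma}
\begin{proof}
Each determinant changes by at most $3\cdot2D=K/24$. If $e$ is turning in $f$, then both determinants were at least $K/3$. Otherwise, $e$ is crossed by a single arc $a$. If $a$ is not central, then both were at least $\frac23d_a\cdot\gamma_a/4=K/6$. In these two cases we are done.

If $a$ is central, then both determinants were at least
\[
\frac23K\Big(1+\frac1{k\gamma_a}\Big)\frac{\Delta_a}4\ \ge\ 24D\Big(\Delta_a+\frac1k\Big).
\]
By Property~\ref{prp:central}, $u$ and $v$ were rounded with respect to $t$ and $t'$, respectively. So $|\det(t,\delta_u)|$ and $|\det(t',\delta_v)|$ are at most $D/k$. Since $|t-t'|\le2\Delta_a$, each determinant changes by at most $2D/k+2D\Delta_a$.\qed
\end{proof}

\noindent So every edge still lies strictly between its tangents, and $\widehat\Gamma$ is a strictly-convex drawing on $\Lambda$. Its image under $A$ is a strictly-convex drawing with integer coordinates. It remains to verify the three bounds of Theorem~\ref{thm:plan}.

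\myparagraph{Grid size.} The sets $T_a$ of the arcs that enter $o_i$ partition the inner faces. Hence the outer polygon of $\Gamma$ has perimeter at most $3\cdot3\cdot\frac43N=12N$, and $\widehat\Gamma$ has diameter at most $6N+2D\le7N$. As $\alpha\le\beta$, its image under $A$ has width at most $7\alpha N$ and height at most $14\beta N$.

\myparagraph{Resolution.} By Lemma~\ref{lem:res}, $\widehat\Gamma$ has resolution at least $K/36-2D\ge2$. Since $A^{-1}$ has operator norm at most $2/\alpha$, the image has resolution at least $\alpha$.

\myparagraph{Angles.} Let $e$ be an edge of a face $f$, and put $\gamma=\theta_{\min}/(32|f|)$. Let $\ell$ be the sum of $\ell_a$ over the arcs that cross $e$. Those that enter $f$ have $\Delta_a\ge\gamma$. Lemmas~\ref{lem:margin} and~\ref{lem:survive} therefore give $\det(t,\hat e)\ge\ell\gamma/8$. By Lemma~\ref{lem:res} we also have $|\hat e|\le2|e|\le6\ell$. So the angle from $t$ to $\hat e$ is at least $\gamma/144$, and the boundary of $f$ turns by at least this angle at the tail of $e$. If $\alpha=\beta$, then $A$ is a multiple of a fixed shear, which changes angles between directions by a bounded factor. This completes the proof of Theorem~\ref{thm:plan}.

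\subsection{A plan of linear weight}\label{ssec:linear}

A small range makes (W2) easier to satisfy, but it raises the demands in (W1). We use small ranges mainly where two large subtrees merge, which happens rarely.

\begin{lemma}\label{lem:linear}
There is a feasible plan of total weight $O(n)$.
\end{lemma}
\begin{proof}
Let the \emph{size} of an arc $a$ be $\sum_{g\in T_a}|g|$. In every family, declare an arc of maximum size heavy. For a family of $m$ arcs, let $L$ be the maximum size of a light arc, with $L=1$ if $m=1$. Give it the range
\[
\theta=\frac1{500}\Big(\frac1{\sqrt L}+\psi\Big),\qquad\text{where}\quad
\psi=\begin{cases}m/k&\text{if }L\le k,\\ \sqrt{k/L}&\text{if }L>k.\end{cases}
\]

\emph{The ranges along a path have a small sum.} Consider the path from an inner face to the root of one of the trees. Let $b_1,b_2,\dots$ be its light arcs in this order, and let $L_j,m_j,\psi_j$ refer to the family of $b_j$. The set $T_{b_{j+1}}$ contains the subtrees of all arcs in the family of $b_j$, so $L_{j+1}\ge2L_j$. Therefore $\sum_j1/\sqrt{L_j}\le3.5$ and $\sum_{j:L_j>k}\psi_j\le3.5$.

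Let $J$ be the last index with $L_J\le k$, if there is one. The heads of $b_1,\dots,b_{J-1}$ are distinct faces of $T_{b_J}$, and $b_J$ has size at most $k$. Thus $m_1+\dots+m_{J-1}\le k$. Together with $m_J\le k$, this gives $\sum_{j\le J}\psi_j\le2$. Altogether,
\begin{equation}\label{eq:path}
\sum_j\theta_{b_j}\le\frac9{500}.
\end{equation}

\emph{The demands sum to $O(n)$.} Let $x\ge1$. In each tree, the arcs of size greater than $x$ form a rooted subtree with at most $6n/x$ leaves. Every family with $L>x$ enters a node that has at least two children in this subtree. So there are at most $18n/x$ such families. Grouping them by powers of two yields
\begin{equation}\label{eq:sqrt}
\sum_{\text{families with }L>x}\sqrt L=O\big(n/\sqrt x\,\big).
\end{equation}
The demands of one family sum to at most
\[
K\Big(m+\frac{128}\theta+\frac{32m^2}{k\theta}\Big).
\]
The terms $m$ sum to the number of arcs, which is less than $6n$. The terms $1/\theta\le500\sqrt L$ sum to $O(n)$, by (\ref{eq:sqrt}) with $x=1$. The term $m^2/(k\theta)$ is at most $500m$ if $L\le k$, and at most $500\sqrt{kL}$ if $L>k$. So these terms also sum to $O(n)$, by (\ref{eq:sqrt}) with $x=k$.

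\emph{The weights.} Let $w_0(f)$ be the sum of the demands of the three arcs that leave $f$. Write the right-hand side of (W2) as $(Mw)(f)$, where $M$ is a nonnegative matrix. Every arc is incident to at most two inner faces, and there are three trees. So, by (\ref{eq:path}), every column of $M$ sums to at most $4\cdot2\cdot3\cdot\frac9{500}<\frac12$. Hence $w=\sum_{j\ge0}M^jw_0$ converges, and its total is at most twice that of $w_0$. The equation $w=w_0+Mw$ implies (W1) and (W2).\qed
\end{proof}

\myparagraph{Proof of Theorem~\ref{thm:area}.} Rotating the grid if necessary, assume $W\le H$. Let $C_0\ge1$ be a constant such that the plan of Lemma~\ref{lem:linear} has weight at most $C_0n$, and put $C=(28C_0)^2$. Let $\alpha$ and $\beta$ be the largest powers of two with $\alpha\le W/(14C_0n)$ and $\beta\le H/(14C_0n)$. Then $\alpha\ge W/(Cn)\ge1$, $\alpha$ divides $\beta$, and $\alpha\beta\ge WH/(Cn^2)\ge k$. Theorem~\ref{thm:plan} gives the desired drawing.\qed

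\subsection{A plan of constant range}\label{ssec:constant}

If all ranges equal a constant, the sum in (\ref{eq:path}) can be of order $\log n$, and the series above need not converge. The remedy is to let the final weights decide which arcs are heavy, and to measure the weights by their $p$-th powers for some $p<1$.

\begin{lemma}\label{lem:constant}
For every $\varepsilon>0$ there is a $\theta>0$, independent of $G$, for which there is a feasible plan with all ranges equal to $\theta$ and with total weight $O_\varepsilon(n^{1+\varepsilon})$.
\end{lemma}
\begin{proof}
Put $p=1/(1+\varepsilon)$ and choose $\theta\le\frac1{10}$ with $24(4\theta)^p\le2-2^p$. All demands are at most $d=33K/\theta$. For nonnegative weights $w$, define
\[
\lambda_a(w)=\min\Big(w(T_a),\ \max_bw(T_b)\Big),
\]
where $b$ runs over the other arcs in the family of $a$, and the empty maximum is $0$. Define new weights by
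\[
F(w)(f)=d+4\theta\sum_{a\text{ at }f}\lambda_a(w).
\]
In every family, declare an arc with maximum $w(T_a)$ heavy. Then $\lambda_a(w)=w(T_a)$ for every light arc, so a fixed point of $F$ satisfies (W1) and (W2).

Let $S(w)=\sum_fw(f)^p$. For $x\ge y\ge0$ we have $x^p+y^p-(x+y)^p\ge(2-2^p)y^p$, because the left-hand side is nondecreasing in $x$. Start with the heavy arc of a family and add its light arcs one at a time. This gives
\[
(2-2^p)\sum_{a\text{ light}}w(T_a)^p\le\sum_aw(T_a)^p-\Big(\sum_aw(T_a)\Big)^p,
\]
with all sums taken over the family. Add these inequalities over the families of one color. If $b$ is the arc of this color that leaves $f$, then $w(T_b)^p\le w(f)^p+(\sum_aw(T_a))^p$, where $a$ runs over the arcs of this color that enter $f$. So the right-hand sides telescope, and their sum is at most $S(w)$.

The value $\lambda_a(w)$ of a heavy arc is $0$ or equals that of a light arc of its family. Summing over the three colors, we get $\sum_a\lambda_a(w)^p\le6S(w)/(2-2^p)$. As $x\mapsto x^p$ is subadditive,
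\[
S(F(w))\le2nd^p+2(4\theta)^p\sum_a\lambda_a(w)^p\le2nd^p+\tfrac12S(w).
\]
Hence all iterates $F^j(0)$ satisfy $S\le4nd^p$. The map $F$ is monotone and continuous, so they increase to a fixed point $w$. Its total weight is at most $S(w)^{1/p}\le d\,(4n)^{1+\varepsilon}$.\qed
\end{proof}

\myparagraph{Proof of Theorem~\ref{thm:angles}.} Apply Theorem~\ref{thm:plan} to the plan of Lemma~\ref{lem:constant}, with $\alpha=\beta=\lceil\sqrt k\,\rceil$.\qed

\section{Lower Bounds}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}.

\myparagraph{Part (i).} This is the usual argument with nested triangles~\cite{FPP}. Take a triangulation that consists of $\lfloor n/3\rfloor$ vertex-disjoint nested triangles and of edges between consecutive ones. For every choice of the outer face, at least half of the triangles are drawn nested. A horizontal ray from the rightmost vertex of one of them travels at least $\rho$ to the right before it meets the next one. So the maximum $x$-coordinate, which is an integer, grows by at least $\max(1,\rho)$ from each triangle to the next. The same holds for the $y$-coordinate.

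\myparagraph{Part (ii).} For $k=3$ the claim follows from Part~(i), so let $k\ge4$. We use the theorem of Andrews~\cite{Andrews}: there is a constant $c_0>0$ such that every strictly-convex polygon with $m\ge3$ integer vertices has area at least $c_0m^3$. Adding up the areas of $n/k$ faces would only give $\Omega(nk^2)$. We arrange the faces so that the \emph{square roots} of their areas add up.

Let $m=\min(k-2,\lfloor n/10\rfloor)\ge2$ and $r=\lfloor(n-3)/m\rfloor$. Take a path $z_0,\dots,z_{rm}$ and two further adjacent vertices $u$ and $v$. Join $v$ to all vertices of the path, and join $u$ to $z_0,z_m,z_{2m},\dots,z_{rm}$. This graph is planar, and it is $3$-connected because it contains a spanning wheel with hub $v$. Its faces have size $3$ or $m+2$.

Consider a strictly-convex grid drawing, and let $P_j$ be the triangle $uvz_{jm}$. These triangles divide the sphere into linearly ordered regions, one of which contains the outer face. After reversing the path if necessary, we therefore have $P_0\subset P_1\subset\dots\subset P_s$ for some $s\ge(r-1)/2$. Let $A_j$ be the area of $P_j$, and put $B=\sqrt{c_0m^3}$.

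Fix $j<s$ and choose affine coordinates with $z_{jm}=(0,0)$, $u=(1,0)$ and $v=(0,1)$. Then $z_{(j+1)m}=(-\xi,-\eta)$ with $\xi,\eta>0$, and $A_{j+1}=(1+\xi+\eta)A_j$. The vertices $z_{jm},\dots,z_{(j+1)m}$ are confined as follows.
\begin{itemize}
\item They lie in $P_{j+1}$, so they satisfy $x\ge-\xi$ and $y\ge-\eta$.
\item They lie on the convex face that is attached to the side $uz_{jm}$ of $P_j$ from the outside, so they satisfy $y\le0$.
\item Their edges to $v$ lie between $vz_{jm}$ and $vz_{(j+1)m}$, so they satisfy $x\le0$.
\end{itemize}
Thus these $m+1$ points, which are in strictly convex position, lie in a parallelogram of area $2\xi\eta A_j$. It follows that $2\xi\eta A_j\ge B^2$, and
\[
A_{j+1}\ge A_j+2\sqrt{\xi\eta}\,A_j\ge A_j+B\sqrt{2A_j}.
\]
For $j\ge1$ we have $\sqrt{A_j}\ge B$, since $P_1$ contains a face of size $m+2$. The last inequality then gives $\sqrt{A_{j+1}}\ge\sqrt{A_j}+B/2$. We conclude that
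\[
WH\ge A_s\ge s^2B^2/4=\Omega(n^2m)=\Omega(n^2k).
\]
This completes the proof of Theorem~\ref{thm:lower}.

\section{Conclusions and Open Problems}\label{sec:concl}

In the worst case, making a convex drawing strictly-convex multiplies the required area by the maximum face size, up to a constant factor. Aspect ratio and edge-vertex resolution come at no further cost, and angles of optimal order cost at most a factor $n^\varepsilon$. Our constants are large and we have not optimized the running time, so the algorithm of~\cite{BGMS} remains preferable for graphs of practical size. The following questions are left open.
\begin{itemize}
\item Is the factor $n^\varepsilon$ in Theorem~\ref{thm:angles} necessary?
\item Can the drawings of Theorem~\ref{thm:area} be computed in linear time and with small constants?
\item Is every $3$-connected planar graph the graph of a convex polytope with integer coordinates of polynomial size? Our construction does not provide a lifting of its drawings to polytopes.
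\end{itemize}

\end{document}
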